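\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\numberwithin{equation}{section}

\title{Coexistence for the contact process with two types of particles and a toxin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the colicin model of Durrett and Levin, two contact processes compete for the sites of $\Z^d$, and type $1$ produces a toxin that kills neighbouring particles of type $2$. The mean-field equation is bistable, and Problem~6 of Durrett's Wald lecture asks for a proof that the two types cannot coexist. We prove that they can. For suitable rates there is a stationary distribution with infinitely many particles of each type, and each type can invade the other from a single particle. This holds on $\Z^d$, $d\geq2$, for square neighbourhoods of every range $R\geq7$, on $\Z$ for every large range, and for nearest neighbours when $d\geq6$.
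\end{abstract}

\section{Introduction}

This paper concerns two strains of bacteria that compete for space, one of which poisons the other. The question is whether both can persist.

Durrett and Levin \cite{DL94} proposed that questions of this kind can be answered from the mean-field differential equation. If it has an attracting interior fixed point, the particle system should have coexistence. If it has two competing stable fixed points, one of the corresponding phases should take over. The survey \cite{Wald} describes the evidence for this principle and lists nine open problems.

One of the main examples of the second case is the colicin model \cite{DL97}. It is a Markov process $\{\xi_t\}_t$ on $\{0,1,2\}^{\Z^d}$, where $0$ is an empty site, $1$ is a producer of the toxin and $2$ is a particle sensitive to it. If $f_i$ is the fraction of neighbours of a site that have type $i$, the rates at that site are
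\begin{equation}\label{rates}
\begin{array}{ll}
0\to1\ \text{ at rate }\beta_1f_1,\qquad & 1\to0\ \text{ at rate }1,\\
0\to2\ \text{ at rate }\beta_2f_2, & 2\to0\ \text{ at rate }1+\gamma f_1.
\end{array}
\end{equation}
The toxin has a cost, so one takes $\beta_1<\beta_2$. The mean-field equation is
\[
u_1'=\beta_1u_1(1-u_1-u_2)-u_1,\qquad u_2'=\beta_2u_2(1-u_1-u_2)-(1+\gamma u_1)u_2 .
\]
When
\begin{equation}\label{bistable}
1<\beta_1<\beta_2\quad\text{and}\quad\gamma>\frac{\beta_2-\beta_1}{\beta_1-1},
\end{equation}
both one-type equilibria are stable and the interior fixed point is unstable. Simulations of the particle system show the types segregating until one of them wins. Problem~6 of \cite{Wald} asks for a proof that coexistence is impossible in \eqref{rates} when $\beta_1<\beta_2$. Here coexistence means that some stationary distribution is concentrated on configurations with infinitely many particles of each type.

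For $\gamma=0$ the model is the multitype contact process, and the type with the larger birth rate wins. This was proved by Neuhauser \cite{Neuhauser} and extended to a complete convergence theorem in \cite{MPV}. For $\gamma>0$, the closest rigorous work that we know is by Lanchier \cite{Lanchier}. It gives conditions under which one type wins, and shows that the producer survives when $\gamma$ is large and the birth rates are fixed. (We quote that work from memory and do not use it.) Coexistence has been proved for related models in which one type can replace the other \cite{DS}, or in which the types disperse differently and there are forest fires \cite{CD}. We know of no earlier proof of coexistence for \eqref{rates}.

We show that the assertion of Problem~6 is false in every dimension, for rates that satisfy \eqref{bistable}. We take $\beta_2$ very large and $\gamma$ somewhat larger. A site next to a producer is then almost never occupied by type $2$, so the producers evolve almost as a contact process. They leave a small but positive density of \emph{refuges}, which are sites with no producer in their neighbourhood. A sensitive particle in a refuge lives for a time that does not depend on $\beta_2$ or $\gamma$, and it has of order $\beta_2$ offspring. Each of these has a tiny chance of starting a line of descent that crosses the poisoned sites to another refuge, but the number of attempts makes up for this. The mean-field equation does not see the refuges.

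Our block events follow, in name and style, those in Pent\'on Machado's work \cite{Penton} on a two-type contact process in which each type has priority on a half-line. She controls each type inside its own region, whatever the other type does, by means of \emph{barriers}. These are events of the Harris construction under which one particle colonizes all the available sites of a region at a later time. They build on \cite{MS,AMPV}, and are tied to the \emph{regeneration} of the contact process: if it survives, it agrees with the process started from full occupancy. In \eqref{rates} no regions of priority are prescribed, but the dynamics creates them. Type $1$ has priority next to its own particles and type $2$ has priority in the refuges. We construct barriers for both kinds of moving region and join them by the usual comparison with oriented percolation. We also bound one type by independent spin flips, a device used in \cite{Stover} for the multitype contact process.

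Our results do not cover every neighbourhood. In particular, the case of four nearest neighbours in $\Z^2$ remains open; see Remark~\ref{rem:open}.

Section~\ref{sec:settings} contains the construction of the process and the main results. In Section~\ref{sec:barriers} we build the barriers of the sensitive type, and in Section~\ref{sec:regeneration} we use regeneration to build those of the producer. Section~\ref{sec:coexistence} combines them into a criterion for coexistence. In Section~\ref{sec:examples} we verify the criterion.

\section{Settings}\label{sec:settings}

Fix an integer $R\geq1$ and let $\cN=\{x\in\Z^d:0<\|x\|\leq R\}$, where $\|\cdot\|$ is the $\ell^1$ or the $\ell^\infty$ norm. Put $K=|\cN|$. Sites $x$ and $y$ are \emph{neighbours} if $y-x\in\cN$. A \emph{chain} is a finite sequence of distinct sites in which consecutive sites are neighbours. We identify boxes with their integer points, write $\Lambda_r=[-r,r]^d$, and denote the first coordinate vector by $e_1$.

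The Harris construction consists of the following independent Poisson processes, defined on the whole time axis $\mathbb R$:
\begin{itemize}
\item for each site $y$, \emph{crosses} at $y$, with rate $1$;
\item for each ordered pair of neighbours $(x,y)$ and $i=1,2$, \emph{$i$-arrows} from $x$ to $y$, with rate $\beta_i/K$;
\item for each such pair, \emph{toxin marks} from $x$ to $y$, with rate $\gamma/K$.
\end{itemize}
We say that all these marks are \emph{attached} to $y$. Marks attached to different sites are independent. A cross empties $y$. An $i$-arrow puts type $i$ at $y$ if $x$ has type $i$ and $y$ is empty. A toxin mark empties $y$ if $x$ has type $1$ and $y$ has type $2$. Applying the marks at positive times to an initial configuration $\xi_0$ gives the process \eqref{rates}.

A \emph{path} moves forward in time, avoids crosses, and may jump along $1$-arrows. It never uses $2$-arrows. Let $\eta^A_t$ be the set of sites reached at time $t$ by paths from $A\times\{0\}$. This is the classical contact process with total birth rate $\beta_1$, and we denote its critical value by $\beta_c\geq1$. Tracing ancestors shows that
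\begin{equation}\label{ancestor}
\xi_t(y)=1\ \Longrightarrow\ \text{some path joins }\{x:\xi_0(x)=1\}\times\{0\}\text{ to }(y,t).
\end{equation}
Counting sequences of arrows shows that, for a fixed space-time point,
\begin{equation}\label{speed}
\pr\left(\begin{array}{c}\text{some path of duration at most $t$ that}\\ \text{ends at this point has at least $j$ jumps}\end{array}\right)\leq\frac{(\beta_1t)^j}{j!}.
\end{equation}

For an integer $s\geq1$, partition $\Z^d$ into the \emph{cubes} $sz+[0,s)^d$, $z\in\Z^d$. We call $s$ \emph{admissible} if any two sites that lie in cubes with a common face are neighbours. The value $s=1$ is always admissible. For the $\ell^\infty$ norm, so is every $s$ with $2s-1\leq R$. Let $p_c(\Z^d)$ be the threshold of nearest-neighbour Bernoulli site percolation.

We can now state the results. The first is a criterion.

\begin{theorem}\label{thm:criterion}
Let $\beta_1>\beta_c$ and assume one of the following conditions.
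\begin{itemize}
\item[(A)] $d\geq2$ and, for some admissible $s$,
\[
1-\Big(\frac{\beta_1}{1+\beta_1}\Big)^{s^d}>p_c(\Z^d).
\]
\item[(B)] $d=1$, $\beta_1\leq1.1$ and $R\geq R_0$, where $R_0$ is an absolute constant.
\end{itemize}
Then there are $\kappa>\beta_1$ and $\alpha\in(0,1]$ such that, for all positive $\beta_2,\gamma$ with
\begin{equation}\label{window}
\kappa\beta_2\leq\gamma\leq\beta_2^{1+\alpha},
\end{equation}
the following statements hold.
\begin{itemize}
\item[(i)] There is a translation invariant stationary distribution concentrated on configurations with infinitely many particles of each type.
\item[(ii)] For $i=1,2$, if $\xi_0$ has at least one particle of type $i$, then with positive probability type $i$ is present at all times.
\end{itemize}
\end{theorem}

Condition \eqref{window} can be met exactly when $\beta_2\geq\kappa^{1/\alpha}$. In particular it implies $\beta_2>\beta_1$. We are free to increase $\kappa$, and for $\kappa\geq1/(\beta_1-1)$ it also implies \eqref{bistable}.

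\begin{theorem}\label{thm:examples}
The conclusions of Theorem~\ref{thm:criterion} hold in each of these cases:
\begin{itemize}
\item[(a)] $d\geq2$, the $\ell^\infty$ norm, $R\geq7$ and $\beta_1=9$;
\item[(b)] $d\geq6$, nearest neighbours and $\beta_1=2$;
\item[(c)] $d\geq2$, the $\ell^\infty$ norm, any $\beta_1>1$ and all $R$ large enough;
\item[(d)] $d=1$, any $\beta_1\in(1,1.1]$ and all $R$ large enough.
\end{itemize}
\end{theorem}

\section{Barriers for the sensitive type}\label{sec:barriers}

In this section we construct events that carry type $2$ from one refuge to the next, whatever the producers do.

We first recall a fact about oriented percolation. Let
\[
\mathcal L=\{(i,k)\in\Z^2:\ k\geq0,\ i+k\text{ even}\}.
\]
A \emph{route} is a sequence of points of $\mathcal L$ with steps $(i,k)\to(i\pm1,k+1)$. A family of events indexed by $\mathcal L$ is \emph{$M$-dependent} if each of them is independent of the collection of those at $\ell^\infty$ distance greater than $M$. A route is \emph{open} if the events at all its points occur.

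\begin{lemma}\label{lem:op}
For every $M$ there is $\varepsilon_M>0$ with the following property. If the events of an $M$-dependent family all have probability at least $1-\varepsilon_M$, then
\begin{itemize}
\item[(i)] with probability at least $9/10$ there is an infinite open route from $(0,0)$;
\item[(ii)] for each even $k$, with probability at least $9/10$ there is an open route from level $0$ to $(0,k)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Theorem 0.0]{LSS}, the family dominates a product measure whose density tends to $1$ as $\varepsilon_M\to0$. For that measure the probability in (i) tends to $1$ \cite{D84}. Reversing the levels shows that the probability in (ii) is at least as large.
\end{proof}

The construction has four parameters: a time step $h$ with $1/h\in\mathbb N$, a memory $T>0$, a radius $\rho\geq0$ and an integer $n\geq R+\rho$. For $k\geq0$ put
\[
t_k=(k-1)h,\qquad J_k=[t_k,t_k+2h],\qquad I_k=[kh,(k+1)h]=J_k\cap J_{k+1}.
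\]

\begin{definition}
A site $x$ is \emph{$k$-clear} if every path that ends in $\{x\}\times J_k$ is contained in $(x+\Lambda_\rho)\times(t_k-T,\infty)$. It is a \emph{$k$-refuge} if $x$ and all its neighbours are $k$-clear and there is no cross at $x$ during $J_k$.
\end{definition}

Whether $x$ is $k$-clear is determined by the marks attached to $x+\Lambda_\rho$ during $[t_k-T,t_k+2h]$. For $\rho=0$ it means that no $1$-arrow is attached to $x$ during $J_k$, and that the last cross or $1$-arrow attached to $x$ before $t_k$ is a cross later than $t_k-T$. So for $\rho=0$ the sites are $k$-clear independently, with probability
\begin{equation}\label{q}
q=\frac{1-e^{-(1+\beta_1)T}}{1+\beta_1}\,e^{-2\beta_1h}.
\end{equation}
A site that is $k$-clear for $\rho=0$ is $k$-clear for every $\rho$.

\begin{lemma}\label{lem:clear}
Let $x$ be $k$-clear. Then $\xi_t(x)\neq1$ for all $t\in J_k\cap[0,\infty)$ in each of the following situations:
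\begin{itemize}
\item[(a)] $t_k\geq T$;
\item[(b)] $\xi_0$ has no particle of type $1$ in $x+\Lambda_\rho$;
\item[(c)] every site of type $1$ in $\xi_0$ is reached at time $0$ by a path from $\Z^d\times\{-h-T\}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\xi_t(x)=1$, take the path given by \eqref{ancestor}. In case (a) it starts at time $0\leq t_k-T$. In case (b) it starts outside $x+\Lambda_\rho$. In case (c) it can be extended back to time $-h-T\leq t_k-T$. In each case $x$ is not $k$-clear.
\end{proof}

Define the boxes
\[
D_i=ine_1+[0,n)^d,\qquad W_i=ine_1+[-2n,3n)^d.
\]
We will choose random sets $S_{i,k}\subset D_i$ of $k$-refuges, with $S_{i,k}$ determined by the marks attached to $ine_1+[-n,2n)^d$ during $[t_k-T,t_k+2h]$. Given these sets, let $G_{i,k}$ be the event that
\begin{itemize}
\item $S_{i,k}$, $S_{i-1,k+1}$ and $S_{i+1,k+1}$ are nonempty, and
\item each $x\in S_{i,k}$ is joined to each $y\in S_{i\pm1,k+1}$ by a chain in $W_i$, every site of which is $k$-clear or $(k+1)$-clear.
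\end{itemize}
This event is determined by the marks attached to $ine_1+[-3n,4n)^d$ during $[t_k-T,t_k+3h]$. Any family of events determined by these marks is $M$-dependent, with
\[
M=7+\lceil T/h\rceil .
\]
Note that $M$ does not depend on $n$, $\rho$ or $R$.

\begin{proposition}\label{prop:geometry}
Under either condition of Theorem~\ref{thm:criterion}, the parameters $h,T,\rho,n$ and the sets $S_{i,k}$ can be chosen, independently of $\beta_2$ and $\gamma$, so that $\pr(G_{i,k})\geq1-\varepsilon_M/2$ for all $(i,k)\in\mathcal L$.
\end{proposition}

\begin{proof}
\emph{Condition (A).} Take $\rho=0$. By \eqref{q}, we can fix $h$ small and $T$ large so that
\[
p:=1-(1-q)^{s^d}>p_c(\Z^d).
\]
This fixes $M$. We let $n\to\infty$ through multiples of $s$, and put $m=\lceil(5n/s)^{1/2}\rceil$.

Call a cube \emph{$k$-open} if it contains a $k$-clear site. Index the cubes by $z\in\Z^d$. The $k$-open cubes then form a Bernoulli site percolation with parameter $p$. Let $\pi(p)>0$ be the probability that a given cube is in an infinite cluster. Let $S_{i,k}$ consist of the points $sz\in D_i$ such that $sz$ is a $k$-refuge and the cluster of $k$-open cubes containing $z$ reaches $\ell^\infty$ distance $m$ from $z$.

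The crosses during $J_k$ are independent of the set of $k$-clear sites. By Harris' inequality, each $sz\in D_i$ therefore belongs to $S_{i,k}$ with probability at least
\[
e^{-2h}q^{K+1}\pi(p),
\]
which is positive and independent of $n$. This event is determined by the marks attached to sites within distance $s(m+1)+R=O(\sqrt n)$ of $sz$. Hence $S_{i,k}$ depends only on the permitted marks when $n$ is large. Moreover, the number of independent trials in $D_i$ tends to infinity, so $\pr(S_{i,k}\neq\emptyset)\to1$.

Now call a cube \emph{good} if it is $k$-open or $(k+1)$-open. The good cubes form a Bernoulli site percolation with a parameter $p'\geq p$ that does not depend on $n$, $i$ or $k$. We use the following result of Penrose and Pisztora \cite{PP}, which for $d\geq3$ rests on \cite{GM}:
\begin{quote}
For supercritical site percolation on $\Z^d$, $d\geq2$, the probability that the configuration restricted to a box of side $N$ has two different open clusters of diameter at least $\sqrt N$ tends to $0$ as $N\to\infty$.
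\end{quote}
Apply it to the good cubes of $W_i$, with $N=5n/s$. The cubes of $x\in S_{i,k}$ and $y\in S_{i\pm1,k+1}$ belong to clusters of diameter at least $m$ inside $W_i$. So, with probability tending to $1$, every such pair of cubes is joined by a self-avoiding sequence of good cubes of $W_i$, consecutive cubes having a common face. Choose $x$ in the first cube, $y$ in the last, and a $k$-clear or $(k+1)$-clear site in each of the others. Since $s$ is admissible, these sites form a chain. Thus $\pr(G_{i,k})\to1$, uniformly in $(i,k)$.

\medskip
\emph{Condition (B).} Take
\[
h=1/100,\qquad T=20,\qquad\rho=R^3,\qquad n=\lceil e^{0.45R}\rceil,
\]
and let $S_{i,k}$ be the set of all $k$-refuges in $D_i$. Now $M$ is an absolute constant, and we let $R\to\infty$. All estimates below are uniform in $\beta_1\in(1,1.1]$.

By \eqref{q}, $q>0.46$. The probability that $W_i$ contains $R$ consecutive sites, none of them $k$-clear, is at most
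\[
5n(0.54)^R\leq5ne^{-0.6R}\longrightarrow0 .
\]
Outside this event, any two $k$-clear or $(k+1)$-clear sites of $W_i$ are joined by a chain whose intermediate sites are $k$-clear.

It remains to find refuges. Fix $x$, put $V=[x-R,x+R]$, and consider the events
\begin{align*}
E_1&=\{\text{no path joins }\Z\times\{t_k-T\}\text{ to }V\times\{t_k\}\},\\
E_2&=\{\text{during $J_k$ no $1$-arrow is attached to $V$ and there is no cross at }x\}.
\end{align*}
Paths read backwards from $V\times\{t_k\}$ form a contact process. Its size is dominated by a branching process with $2R+1$ ancestors, birth rate $1.1$ and death rate $1$. The family of one ancestor is extinct at time $20$ with probability $(e^2-1)/(1.1e^2-1)>0.89$. As $E_1$ and $E_2$ are independent,
\[
\pr(E_1\cap E_2)\geq(0.89)^{2R+1}e^{-0.022(2R+1)-0.02}\geq e^{-0.28R-0.2}.
\]
On $E_1\cap E_2$, the site $x$ is a $k$-refuge unless some path of duration at most $T$ that ends in $V\times\{t_k\}$ has at least $R^2$ jumps. By \eqref{speed}, this has probability at most $(2R+1)22^{R^2}/(R^2)!=o(e^{-R})$. So, for large $R$, each site is a $k$-refuge with probability at least $e^{-0.3R}$. These events are independent for sites spaced $3R^3$ apart. Therefore
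\[
\pr(S_{i,k}=\emptyset)\leq\big(1-e^{-0.3R}\big)^{\lfloor n/(3R^3)\rfloor}\longrightarrow0 .
\]
Thus $\pr(G_{i,k})\to1$ as $R\to\infty$, which determines $R_0$.
\end{proof}

We fix the choices of Proposition~\ref{prop:geometry} for the rest of the paper. So far only crosses and $1$-arrows have been used.

A chain $x_0,\dots,x_j$ is \emph{traversed at step $k$} if there is a subinterval of $I_k$ during which
\begin{itemize}
\item no cross and no toxin mark is attached to $x_1,\dots,x_j$, and
\item there are $2$-arrows $x_0\to x_1,\ x_1\to x_2,\ \dots,\ x_{j-1}\to x_j$ at increasing times.
\end{itemize}

\begin{definition}
The point $(i,k)\in\mathcal L$ is a \emph{$2$-barrier} if $G_{i,k}$ occurs and every chain in $W_i$ is traversed at step $k$.
\end{definition}

These events are still $M$-dependent. Put $\ell=|W_0|$ and $\alpha=1/\ell$.

\begin{proposition}\label{prop:two}
There is $\beta^*$ such that, if $\beta^*\leq\beta_2\leq\gamma\leq\beta_2^{1+\alpha}$, then every point of $\mathcal L$ is a $2$-barrier with probability at least $1-\varepsilon_M$.
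\end{proposition}

\begin{proof}
Take $\beta^*\geq1/h$ and fix a chain $x_0,\dots,x_j$ in $W_i$, so that $j\leq\ell$. The interval $I_k$ contains at least $h\gamma/2$ disjoint subintervals of length $1/\gamma$. Divide one of them into $\ell$ equal parts. The chain is traversed if no cross or toxin mark is attached to $x_1,\dots,x_j$ in the subinterval, and the $r$-th part contains a $2$-arrow $x_{r-1}\to x_r$ for each $r\leq j$.

Crosses and toxin marks are attached to a site at total rate $1+\gamma\leq2\gamma$. So this event has probability at least
\[
e^{-2\ell}\big(1-e^{-\beta_2/(K\ell\gamma)}\big)^\ell\geq e^{-2\ell}\Big(\frac{\beta_2}{2K\ell\gamma}\Big)^\ell .
\]
Different subintervals are independent. With $c=\frac h2e^{-2\ell}(2K\ell)^{-\ell}$, the probability that the chain is not traversed is thus at most
\[
\exp\big(-c\,\beta_2^\ell\gamma^{1-\ell}\big)\leq\exp\big(-c\,\beta_2^{1/\ell}\big),
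\]
where we used $\gamma\leq\beta_2^{1+1/\ell}$. The number of chains in $W_i$ is finite and does not depend on $\beta_2$ or $\gamma$. A union bound and Proposition~\ref{prop:geometry} finish the proof.
\end{proof}

\begin{lemma}\label{lem:carry2}
Let $(i,k)$ be a $2$-barrier. Suppose that during $I_k$ there is no particle of type $1$ at any $k$-clear or $(k+1)$-clear site of $W_i$. If some site of $S_{i,k}$ has type $2$ at time $kh$, then every site of $S_{i-1,k+1}\cup S_{i+1,k+1}$ has type $2$ at time $(k+1)h$.
\end{lemma}

\begin{proof}
Let $x\in S_{i,k}$ have type $2$ at time $kh$, and let $y\in S_{i\pm1,k+1}$. The neighbours of $x$ and $y$ lie in $W_i$. During $I_k$, neither $x$ nor $y$ has a cross or a neighbour of type $1$. So a particle of type $2$ at either site stays there until time $(k+1)h$.

Take the chain from $x$ to $y$ given by $G_{i,k}$, and a subinterval in which it is traversed. No site of the chain has type $1$. By induction along the chain, each site has type $2$ after its $2$-arrow, and keeps it until the end of the subinterval. In particular $y$ acquires type $2$.
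\end{proof}

\section{Regeneration for the producer}\label{sec:regeneration}

We now build barriers for type $1$. The estimate has to be uniform in $\beta_2$, since Proposition~\ref{prop:two} requires $\beta_2$ to be large.

We use three standard properties of the supercritical contact process. The third is the regeneration property in infinite volume. It is the part of the shape theorem that describes the coupled region. See \cite{DG,BG,Liggett99} for nearest neighbours, and \cite{D91} for the finite-range theory.

\begin{lemma}\label{lem:cp}
Let $\beta_1>\beta_c$.
\begin{itemize}
\item[(i)] $\pr(\eta^{\Lambda_r}_t\neq\emptyset\text{ for all }t)\to1$ as $r\to\infty$.
\item[(ii)] For every $t$, the law of $\eta^{\Z^d}_t$ dominates the upper invariant measure. That measure is ergodic under translations, and gives positive probability to the full occupancy of any finite set.
\item[(iii)] There is $a\in(0,1]$ such that, for every finite $A$,
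\[
\lim_{t\to\infty}\pr\big(\eta^A_t\neq\emptyset,\ \eta^A_t\cap\Lambda_{at}\neq\eta^{\Z^d}_t\cap\Lambda_{at}\big)=0 .
\]
\end{itemize}
\end{lemma}

Put $b=\lceil4+48R\beta_1/a\rceil$. For integers $L\geq r\geq1$ define
\[
U=\lceil5L/a\rceil,\qquad Q_i=2iLe_1+\Lambda_L,\qquad V_i=2iLe_1+\Lambda_{bL}.
\]
Call $y\in Q_i$ a \emph{seed} for $(i,k)$ if every point of $(y+\Lambda_r)\times\{kU\}$ is reached from $V_i\times\{(k-1)U\}$ by a path inside $V_i$. Let $Y_{i,k}=y+\Lambda_r$, where $y$ is the lexicographically first seed, and let $Y_{i,k}=\emptyset$ if there is no seed. The next definition has one more parameter, $v>0$.

\begin{definition}
The point $(i,k)\in\mathcal L$ is a \emph{$1$-barrier} if the following conditions hold.
\begin{itemize}
\item[(P1)] The sets $Y_{i,k}$ and $Y_{i\pm1,k+1}$ are nonempty, and every point of $Y_{i\pm1,k+1}\times\{(k+1)U\}$ is reached from $Y_{i,k}\times\{kU\}$ by a path inside $V_i$.
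\item[(P2)] The times of the $1$-arrows attached to $V_i$ during $(kU,(k+1)U]$ are more than $v$ apart from each other and from $kU$.
\item[(P3)] For each of these arrows, say from $x$ to $y$ at time $t$, there is a toxin mark from $x$ to $y$ at some time $u\in(t-v,t)$ such that no $2$-arrow is attached to $y$ during $[u,t]$.
\end{itemize}
\end{definition}

This event is determined by the marks attached to $V_{i-1}\cup V_i\cup V_{i+1}$ during $[(k-1)U,(k+1)U]$. So the family is $M'$-dependent with $M'=b+2$, for all $r$, $L$ and $v$.

\begin{proposition}\label{prop:one}
Let $\beta_1>\beta_c$. There are $r,L,v$ and $\kappa_0$, with $U\geq T+h$, such that if $\beta_2\geq1$ and $\gamma\geq\kappa_0\beta_2$, then every point of $\mathcal L$ is a $1$-barrier with probability at least $1-\varepsilon_{M'}$.
\end{proposition}

\begin{proof}
By translation invariance we may take $(i,k)=(0,0)$. Put $\varepsilon=\varepsilon_{M'}/4$. Fix $r$ so that the probability in Lemma~\ref{lem:cp}(i) is at least $1-\varepsilon$, and let $L\to\infty$.

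Let $F$ be the event that every path of duration at most $U$ that ends in $\Lambda_{4L}\times\{0,U\}$ has fewer than $j=\lceil8\beta_1U\rceil$ jumps. By \eqref{speed},
\[
\pr(F^c)\leq2(8L+1)^d(e/8)^j\longrightarrow0 .
\]
Since $U\leq6L/a$, on $F$ such a path stays within distance $8R\beta_1U\leq(b-4)L$ of its endpoint. On $F$, therefore, the requirements that paths stay inside the boxes $V_i$ hold automatically, both in (P1) and in the definitions of $Y_{0,0}$ and $Y_{\pm1,1}$. By Lemma~\ref{lem:cp}(ii) and the ergodic theorem, these three sets are nonempty with probability tending to $1$.

The set $Y_{0,0}$ is determined by the marks at negative times. Given $Y_{0,0}=y+\Lambda_r$, parts (i) and (iii) of Lemma~\ref{lem:cp} show that
\[
\eta^{Y_{0,0}}_U=\eta^{\Z^d}_U\quad\text{on }y+\Lambda_{aU}
\]
with probability at least $1-\varepsilon-o(1)$, uniformly in $y$. Since $aU\geq5L$, the box $y+\Lambda_{aU}$ contains $Y_{\pm1,1}$. These two sets are contained in $\eta^{\Z^d}_U$ by definition, so they are then contained in $\eta^{Y_{0,0}}_U$. We can thus fix $L$ so large that $U\geq T+h$ and (P1) fails with probability at most $2\varepsilon$.

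Next fix $v$ so small that (P2) fails with probability at most $\varepsilon$.

Finally, condition on the $1$-arrows, and consider one from $x$ to $y$ at time $t$. Looking back from $t$, the waiting times for a toxin mark from $x$ to $y$ and for a $2$-arrow attached to $y$ are independent exponential variables, with rates $\gamma/K$ and $\beta_2$. So the requirement in (P3) fails for this arrow with probability at most
\[
e^{-\gamma v/K}+\frac{\beta_2}{\beta_2+\gamma/K}\leq e^{-\kappa_0v/K}+\frac K{\kappa_0}.
\]
The expected number of these arrows is $\beta_1|V_0|U$. Hence (P3) fails with probability at most $\varepsilon$ when $\kappa_0$ is large.
\end{proof}

\begin{lemma}\label{lem:carry1}
Let $(i,k)$ be a $1$-barrier. If all sites of $Y_{i,k}$ have type $1$ at time $kU$, then all sites of $Y_{i-1,k+1}\cup Y_{i+1,k+1}$ have type $1$ at time $(k+1)U$.
\end{lemma}

\begin{proof}
We show by induction on the jumps that a path as in (P1) is occupied by type $1$ at all times. Type $1$ is removed only by crosses, which the path avoids. Suppose that the path jumps from $x$ to $y$ at time $t$. By (P2), it is at $x$ during $(t-v,t)$. So $x$ has type $1$ at the time $u$ given by (P3), and $y$ does not have type $2$ after the toxin mark. No $2$-arrow is attached to $y$ during $[u,t]$. Hence $y$ is empty or of type $1$ just before time $t$, and it has type $1$ at time $t$.
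\end{proof}

\section{Coexistence}\label{sec:coexistence}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\alpha$ and $\beta^*$ be as in Proposition~\ref{prop:two}, and take $\kappa>\max\{\kappa_0,\beta^*,\beta_1\}$. Condition \eqref{window} implies $\gamma\geq\beta_2\geq\kappa$, so Propositions~\ref{prop:two} and \ref{prop:one} both apply. Hence Lemma~\ref{lem:op} holds for the $1$-barriers and for the $2$-barriers.

\medskip
\emph{Proof of (i).} Let $\xi_0(x)=1$ if some path joins $\Z^d\times\{-U\}$ to $(x,0)$, and let $\xi_0(x)=2$ otherwise. The law of $\xi_0$ is translation invariant, and $\xi_0$ is independent of the marks at positive times.

All sites of the sets $Y_{i,0}$ have type $1$ in $\xi_0$. By Lemma~\ref{lem:carry1} and Lemma~\ref{lem:op}(ii), for each even $k$,
\begin{equation}\label{persist1}
\pr(\xi_{kU}\text{ has a particle of type $1$ in }Q_0+\Lambda_r)\geq9/10 .
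\end{equation}
Since $U\geq T+h$, Lemma~\ref{lem:clear}(c) applies to every clear site. In particular the sites of $S_{i,0}$ do not have type $1$ in $\xi_0$, so they have type $2$. By Lemma~\ref{lem:carry2} and Lemma~\ref{lem:op}(ii), for each even $k$,
\begin{equation}\label{persist2}
\pr(\xi_{kh}\text{ has a particle of type $2$ in }D_0)\geq9/10 .
\end{equation}

Let $\mathcal E$ be the set of configurations with both types present in the finite set $D_0\cup(Q_0+\Lambda_r)$. Since $U$ and $1/h$ are integers, \eqref{persist1} and \eqref{persist2} give $\pr(\xi_t\in\mathcal E)\geq4/5$ whenever $t$ is a multiple of $2U$. Two given particles, one of each type, both live for a further time $2U$ with probability at least $e^{-2U(2+\gamma)}$. Therefore
\[
\inf_{t\geq0}\pr(\xi_t\in\mathcal E)>0 .
\]
Let $\mu$ be a weak subsequential limit of the time averages of the laws of $\xi_t$. It is translation invariant, and it is stationary because the process is Feller. The event $\mathcal E$ depends on finitely many sites, so $\mu(\mathcal E)>0$.

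By translation invariance, $\mu$-almost surely each type is either absent or occupies infinitely many sites. Let $\mathcal C$ be the set of configurations with infinitely many particles of each type. Then $\mu(\mathcal C)\geq\mu(\mathcal E)>0$. A process that starts in $\mathcal C$ is almost surely in $\mathcal C$ at any given time, and an absent type stays absent. Hence $\mu(\,\cdot\mid\mathcal C)$ is stationary, and it has the required properties.

\medskip
\emph{Proof of (ii).} Suppose that $\xi_0$ has a particle of type $i$, and fix $N$. With positive probability all sites of $\Lambda_N$ have type $i$ at time $1$. Indeed, take a box containing $\Lambda_N$ and the particle. It is enough that the marks attached to this box during $[0,1]$ consist of a cross at each of its other sites, followed by $i$-arrows along a spanning tree rooted at the particle, in the order of the tree. By the Markov property we may thus assume that $\xi_0\equiv i$ on $\Lambda_N$, with $N$ as large as we wish. The marks at negative times now serve only to define the barriers.

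For $i=1$, take $\Lambda_N\supset Q_0+\Lambda_r$. By Lemma~\ref{lem:carry1}, type $1$ survives if there is an infinite route of $1$-barriers from $(0,0)$. This has probability at least $9/10$.

For $i=2$, put $k_0=1+\lceil T/h\rceil$, and take $\Lambda_N\supset W_j+\Lambda_\rho$ for all $|j|\leq k_0$. A point $(j,k)$ on a route from $(0,0)$ has $|j|\leq k$. So the assumption on clear sites in Lemma~\ref{lem:carry2} holds at this point, by Lemma~\ref{lem:clear}(b) if $k<k_0$ and by Lemma~\ref{lem:clear}(a) if $k\geq k_0$. The sites of $S_{0,0}$ have type $2$ initially. Hence type $2$ survives if there is an infinite route of $2$-barriers from $(0,0)$, which again has probability at least $9/10$.
\end{proof}

\section{Proof of Theorem \ref{thm:examples}}\label{sec:examples}

We use the following known results.
\begin{itemize}
\item[(F1)] The nearest-neighbour contact process on $\Z$ survives if its rate per neighbour exceeds $2$ \cite{HL}.
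\item[(F2)] For nearest neighbours and $d\geq3$, we have $\beta_c\leq1/(2g_d-1)$, where $g_d$ is the probability that simple random walk on $\Z^d$ never returns to its starting point \cite{Griffeath}.
\item[(F3)] For the $\ell^\infty$ norm and any $d\geq1$, we have $\beta_c\to1$ as $R\to\infty$ \cite{BDS}.
\item[(F4)] $p_c(\Z^2)<0.68$ \cite{Wierman}. Hence $p_c(\Z^d)<0.68$ for all $d\geq2$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
\emph{Case (a).} The value $s=\lfloor(R+1)/2\rfloor$ is admissible, and $s\geq\max\{4,R/2\}$. Divide $\Z^d$ into the slabs $\{x:js\leq x_1<(j+1)s\}$, $j\in\Z$. Every site has $s(2R+1)^{d-1}$ neighbours in each of the two adjacent slabs.

Inside the contact process, follow at most one designated particle per slab. It stops being designated when it dies. When it sends an arrow to an adjacent slab with no designated particle, the particle at the target becomes designated. The slabs with a designated particle form a nearest-neighbour contact process on $\Z$, with rate per neighbour
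\[
\frac{\beta_1s(2R+1)^{d-1}}K\geq\frac{\beta_1s}{2R+1}.
\]
By (F1), $\beta_c\leq2(2R+1)/s\leq8+4/R<9$. For $\beta_1=9$, the left side of the inequality in (A) is at least $1-(0.9)^{16}>0.81$. So (A) follows from (F4).

\medskip
\emph{Case (b).} We have
\[
\frac1{g_d}=\mathbb E\Big[\Big(1-\frac1d\sum_{j=1}^d\cos\theta_j\Big)^{-1}\Big],
\]
with the $\theta_j$ independent and uniform on $[0,2\pi]$. An average of $d+1$ terms is the average of the averages that omit one term. So Jensen's inequality shows that $g_d$ is nondecreasing in $d$. Since $g_4=0.806\ldots$, (F2) gives $\beta_c<5/3<2$.

With $s=1$ and $\beta_1=2$, condition (A) reads $p_c(\Z^d)<1/3$. It suffices to check this for $d=6$, which we do by a standard projection argument (see, for example, \cite{GPS}). Map $\Z^6$ to $\Z^2$ by
\[
x\mapsto(x_1+x_2+x_3,\ x_4+x_5+x_6).
\]
Each site has three neighbours above each neighbour of its image. Open the sites of $\Z^6$ independently with probability $0.32$, and suppose that the origin is open. We explore $\Z^2$ from the origin, giving each accepted point an open representative above it. To test a new point $w$ adjacent to an accepted point with representative $x$, inspect the three neighbours of $x$ above $w$. Accept $w$ if one of them is open, and make that site its representative.

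Each point is tested at most once, so the tests are independent. They succeed with probability $1-(0.68)^3>0.68$. By (F4), infinitely many points are accepted with positive probability. Their representatives form an infinite open cluster, so $p_c(\Z^6)\leq0.32<1/3$.

\medskip
\emph{Cases (c) and (d).} By (F3), $\beta_1>\beta_c$ for large $R$. In case (c), take $s=\lfloor(R+1)/2\rfloor$. The left side of the inequality in (A) then tends to $1$ as $R\to\infty$. In case (d), condition (B) holds for large $R$.
\end{proof}

We end with the cases that are not settled here.

\begin{remark}\label{rem:open}
For nearest neighbours, condition (A) can be satisfied by some $\beta_1>\beta_c$ exactly when
\[
(1+\beta_c)\,p_c(\Z^d)<1 .
\]
We proved this for $d\geq6$. The numerical values $\beta_c\approx1.32$ and $p_c\approx0.31$ indicate that it already holds for $d=3$, but we have no proof for $3\leq d\leq5$. For $d=2$ it fails, because $p_c(\Z^2)\geq1/2$ and $\beta_c\geq1$. Proposition~\ref{prop:one} still applies there. What is missing is an analogue of Proposition~\ref{prop:geometry}, that is, a percolation estimate for the vacant set of a slightly supercritical planar contact process.

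Also, the rates in \eqref{window} are chosen after the neighbourhood. Our results say nothing about the limit $R\to\infty$ with all the rates fixed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMPV} E. Andjel, T. Mountford, L. P. R. Pimentel and D. Valesin. Tightness for the interface of the one-dimensional contact process. \emph{Bernoulli} 16 (2010), 909--925.

\bibitem{BG} C. Bezuidenhout and G. Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18 (1990), 1462--1482.

\bibitem{BDS} M. Bramson, R. Durrett and G. Swindle. Statistical mechanics of crabgrass. \emph{Ann. Probab.} 17 (1989), 444--481.

\bibitem{CD} B. Chan and R. Durrett. A new coexistence result for competing contact processes. \emph{Ann. Appl. Probab.} 16 (2006), 1155--1165.

\bibitem{D84} R. Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12 (1984), 999--1040.

\bibitem{D91} R. Durrett. The contact process, 1972--1989. In \emph{Mathematics of Random Media}, Lectures in Appl. Math. 27, Amer. Math. Soc., 1991, 1--18.

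\bibitem{Wald} R. Durrett. Coexistence in stochastic spatial models. \emph{Ann. Appl. Probab.} 19 (2009), 477--496.

\bibitem{DG} R. Durrett and D. Griffeath. Contact processes in several dimensions. \emph{Z. Wahrsch. Verw. Gebiete} 59 (1982), 535--552.

\bibitem{DL94} R. Durrett and S. Levin. The importance of being discrete (and spatial). \emph{Theor. Pop. Biol.} 46 (1994), 363--394.

\bibitem{DL97} R. Durrett and S. Levin. Allelopathy in spatially distributed populations. \emph{J. Theoret. Biol.} 185 (1997), 165--172.

\bibitem{DS} R. Durrett and G. Swindle. Are there bushes in a forest? \emph{Stochastic Process. Appl.} 37 (1991), 19--31.

\bibitem{GPS} P. A. Gomes, A. Pereira and R. Sanchis. Upper bounds for critical probabilities in Bernoulli percolation models. Preprint, 2021.

\bibitem{Griffeath} D. Griffeath. The binary contact path process. \emph{Ann. Probab.} 11 (1983), 692--705.

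\bibitem{GM} G. Grimmett and J. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990), 439--457.

\bibitem{HL} R. Holley and T. M. Liggett. The survival of contact processes. \emph{Ann. Probab.} 6 (1978), 198--206.

\bibitem{Lanchier} N. Lanchier. Preprint on the allelopathic model of Durrett and Levin, arXiv.

\bibitem{Liggett99} T. M. Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997), 71--95.

\bibitem{MPV} T. Mountford, P. L. Barrios Pantoja and D. Valesin. The asymmetric multitype contact process. \emph{Stochastic Process. Appl.} 129 (2019); arXiv:1803.01533.

\bibitem{MS} T. Mountford and T. Sweet. An extension of Kuczek's argument to nonnearest neighbor contact processes. \emph{J. Theoret. Probab.} 13 (2000), 1061--1081.

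\bibitem{Neuhauser} C. Neuhauser. Ergodic theorems for the multitype contact process. \emph{Probab. Theory Related Fields} 91 (1992), 467--506.

\bibitem{PP} M. D. Penrose and A. Pisztora. Large deviations for discrete and continuous percolation. \emph{Adv. in Appl. Probab.} 28 (1996), 29--52.

\bibitem{Penton} M. Pent\'on Machado. Metastability for the contact process with two types of particles and priorities. arXiv:1907.12662.

\bibitem{Stover} J. P. Stover. A stochastic comparison result for the multitype contact process with unequal death rates. \emph{Statist. Probab. Lett.} 162 (2020), 108763.

\bibitem{Wierman} J. C. Wierman. Substitution method critical probability bounds for the square lattice site percolation model. \emph{Combin. Probab. Comput.} 4 (1995), 181--188.

\end{thebibliography}
\end{document}
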